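\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\np}{\mathfrak{n}_+}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\begin{document}

\title{Generalized spin representations via parity}
\author{Claude}
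\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hainke, K\"ohl and Levy that the maximal compact subalgebra $\kk$ of a symmetrizable Kac--Moody algebra has a generalized spin representation, whose image is compact and reductive over a formally real field. The representation is given by a closed formula on the root lattice modulo $2$ and is verified by a parity check, without simply laced covers or induction on the diagram. We also show that the last clause of that theorem, read as a splitting of Lie algebras, fails outside finite type.
\end{abstract}

\section{Introduction}

Work on the fermions of eleven-dimensional supergravity \cite{BHP}, \cite{DKN} revealed that the maximal compact subalgebra of the Kac--Moody algebra of type $E_{10}$ acts non-trivially on a space of dimension $32$. Hainke, K\"ohl and Levy \cite[Thm.~4.11]{HKL} proved that the maximal compact subalgebra $\kk$ of every symmetrizable Kac--Moody algebra $\g$ has such a \emph{generalized spin representation} $\rho$. They first treat simply laced diagrams, one vertex at a time. They then unfold an arbitrary diagram to a simply laced cover, embed $\g$ in the Kac--Moody algebra of the cover, and restrict. Finally, a change of basis at each step of the induction makes the matrices skew-symmetric.

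\medskip
In this article we replace these steps by one formula (Construction~\ref{construction}). It gives skew-symmetric rational matrices $B_1,\ldots,B_n$ of size $2^n$, where $n$ is the size of the generalized Cartan matrix $(a_{ij})$. The point is that the defining relations of $\kk$, whose degrees grow with $|a_{ij}|$, all follow from
\begin{enumerate}
\item[(i)] $[B_i,B_j]=0$, if $a_{ij}=0$,
\item[(ii)] $[B_i,[B_i,B_j]]=-B_j$, if $a_{ij}$ is odd,
\item[(iii)] $[B_i,[B_i,[B_i,B_j]]]=-4[B_i,B_j]$, if $a_{ij}$ is even,
\end{enumerate}
and that (ii) and (iii) become questions of parity once $B_i$ has its eigenvalues in $\{\pm\frac12\sqrt{-1}\}$ or in $\{0,\pm\sqrt{-1}\}$. The main result, Theorem~\ref{main}, follows from Proposition~\ref{extension} and Lemma~\ref{parity}. Both are proved in full, using only the Serre presentation of $\g$ and the representation theory of $\mathfrak{sl}_2$.

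\medskip
Several ingredients are known. Proposition~\ref{extension} is Berman's presentation \cite{Berman} in the form of \cite[Thm.~2.4]{HKL}. Our proof of it condenses the filtration argument given there and by Stokman \cite[Section~2]{Stokman}. The operators $\Gamma_i$ below come from the usual sign cocycle on a root lattice. For simply laced diagrams our formula therefore reduces to the $\Gamma$-matrix description of \cite{KN} and \cite[Section~3.1]{LK}. The non-simply laced types $AE_3$, $G_2^{++}$ and $BE_{10}$ are treated individually with $\Gamma$-matrices in \cite[Section~3.2]{KNV}. The parities of the $a_{ij}$ also play a role for the spin covers of \cite{GHKW} and the characters of $\kk$ in \cite{Stokman}, and the eigenvalues $0,\pm\sqrt{-1}$ are familiar from fine $K$-types \cite[Section~4.3]{Vogan}. What appears to be new is the use of a parity projection to treat all diagrams at once.

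\medskip
One clause of \cite[Thm.~4.11]{HKL} needs a correction. It asserts that $\kk\cong\ker\rho\oplus\im\rho$. This is true for vector spaces, but the intended statement for Lie algebras is false, already for $E_{10}$ and for every choice of $\rho$. In Section~\ref{ideals}, which is used for nothing else, we show that it holds for our $\rho$ exactly when $\g$ is finite-dimensional. All other assertions of the theorem are proved as stated.

\section{Preliminaries}

Throughout, $k$ is a field of characteristic $0$ and $L:=k(I)$, where $I^2=-1$. Eigenvalues and eigenvectors are taken over $L$.

\subsection{Kac--Moody algebras}

Let $A=(a_{ij})\in\ZZ^{n\times n}$ be a symmetrizable generalized Cartan matrix. The \textbf{Kac--Moody algebra} $\g$ over $k$ has generators $e_i,f_i,h_i$, $1\le i\le n$, and relations
$$[h_i,h_j]=0,\quad [h_i,e_j]=a_{ij}e_j,\quad [h_i,f_j]=-a_{ij}f_j,\quad [e_i,f_j]=\delta_{ij}h_i,$$
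$$(\ad e_i)^{1-a_{ij}}(e_j)=0=(\ad f_i)^{1-a_{ij}}(f_j)\qquad (i\ne j).$$
It is graded by $Q:=\bigoplus_i\ZZ\alpha_i$, with $e_i$, $f_i$, $h_i$ in degrees $\alpha_i$, $-\alpha_i$, $0$. For $\beta=\sum_j\beta_j\alpha_j$ we put $\beta(h_i):=\sum_j a_{ij}\beta_j$. Let $\g(d)$ be the sum of the components $\g_\beta$ with $\sum_j\beta_j=d$. We use the following standard fact \cite[Thms.~1.2 and 9.11]{Kac}, which holds over $k$ because the relations are rational.
\begin{itemize}
\item[(S)] The space $\g(0)$ is spanned by the $h_i$, and $\np:=\bigoplus_{d>0}\g(d)$ is the Lie algebra with generators $e_i$ and defining relations $(\ad e_i)^{1-a_{ij}}(e_j)=0$, $i\neq j$.
\end{itemize}

\subsection{The maximal compact subalgebra}

Let $\omega$ be the involution of $\g$ with $\omega(e_i)=-f_i$ and $\omega(h_i)=-h_i$. Its fixed point algebra
$$\kk=\{x+\omega(x)\mid x\in\np\}$$
is the \textbf{maximal compact subalgebra}. It contains the elements $X_i:=e_i-f_i$. For $m\ge0$ put
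$$P_m(t):=\prod_{r=0}^m\bigl(t-(m-2r)I\bigr)\in\ZZ[t].$$
Thus $P_0=t$, $P_1=t^2+1$, $P_2=t^3+4t$, and $P_m$ divides $P_{m+2}$.

\begin{proposition}[{cf.\ \cite{Berman}}]\label{extension}
The $X_i$ generate $\kk$. If elements $B_1,\ldots,B_n$ of a Lie algebra $\mathfrak a$ over $k$ satisfy
\begin{equation}\label{relations}
P_{-a_{ij}}(\ad B_i)(B_j)=0\qquad(i\ne j),
\end{equation}
then $X_i\mapsto B_i$ extends to a homomorphism $\kk\to\mathfrak a$.
\end{proposition}

\begin{proof}
Let $i\neq j$ and $m:=-a_{ij}$. By the relations of $\g$, each of $e_j$, $f_j$ generates an irreducible module of dimension $m+1$ under $\langle e_i,h_i,f_i\rangle\cong\mathfrak{sl}_2$. Since $X_i$ is conjugate to $Ih_i$ in $\mathfrak{sl}_2(L)$, the operator $P_m(\ad X_i)$ annihilates both modules. Hence the $X_i$ satisfy (\ref{relations}), and so do the pairs $Z_i:=(X_i,B_i)\in\kk\oplus\mathfrak a$. Let $\lf$ be the Lie algebra generated by the $Z_i$. It suffices to show that the projection $\pi\colon\lf\to\kk$ is bijective, for then $\lf$ is the graph of the required homomorphism. (For the first claim take $\mathfrak a=0$.)

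Filter $\lf$ by the spans $\lf_{(d)}$ of the brackets of length at most $d$ in the $Z_i$, and filter $\kk$ by $\kk_{(d)}:=\kk\cap\bigoplus_{c\le d}\g(c)$. Both filtrations are exhaustive, vanish for $d=0$, and are respected by $\pi$. Taking the component in $\g(d)$ identifies $\kk_{(d)}/\kk_{(d-1)}$ with $\g(d)$ for $d\ge1$, and hence identifies the graded Lie algebra $\gr\kk$ with $\np$. As $P_m$ is monic of degree $m+1$, the classes $\bar Z_i$, which generate $\gr\lf$, satisfy $(\ad\bar Z_i)^{1-a_{ij}}(\bar Z_j)=0$. By (S) we obtain homomorphisms
$$\np\twoheadrightarrow\gr\lf\xrightarrow{\ \gr\pi\ }\gr\kk=\np,\qquad e_i\mapsto\bar Z_i\mapsto e_i.$$
The first is surjective and the composite is the identity. Therefore $\gr\pi$ is bijective, and so is $\pi$.
\end{proof}

\section{Generalized spin representations}

\subsection{The construction}

Fix positive integers $n_1,\ldots,n_n$ with
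\begin{equation}\label{sym}
n_ia_{ji}=n_ja_{ij}\qquad\text{for all } i,j.
\end{equation}
They exist because $A$ is symmetrizable. In \cite[Section~2.4]{HKL} a particular solution is chosen, namely the numbers of vertices in a minimal rank simply laced cover diagram; for simply laced $A$ these all equal $1$. Our proof works for every solution.

\begin{definition}[{\cite[Def.~4.10]{HKL}}]
A homomorphism $\rho\colon\kk\to\End(L^s)$ is a \textbf{generalized spin representation} if $P_{n_i}(2\rho(X_i))=0$ for all $i$.
\end{definition}

\begin{construction}\label{construction}
Write $i\sim j$ if at least one of $a_{ij}$, $a_{ji}$ is odd. Let $S$ be the $k$-vector space with basis $\{v_\beta\mid\beta\in Q/2Q\}$, and define
$$\Gamma_iv_\beta:=(-1)^{\beta_i+\sum_{j<i,\ j\sim i}\beta_j}\,v_{\beta+\alpha_i},\qquad T_iv_\beta:=(-1)^{\beta(h_i)}v_\beta.$$
The $T_i$ commute and square to $1$. Comparing signs on $v_\beta$ gives
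\begin{equation}\label{signs}
\Gamma_i^2=-1,\qquad
\Gamma_i\Gamma_j=\begin{cases}-\Gamma_j\Gamma_i,&\text{if } i\sim j,\\ \phantom{-}\Gamma_j\Gamma_i,&\text{otherwise,}\end{cases}
\qquad T_i\Gamma_j=(-1)^{a_{ij}}\Gamma_jT_i.
\end{equation}
Put
$$B_i:=\begin{cases}\frac12\Gamma_i,&\text{if $n_i$ is odd,}\\[2pt] \frac12\Gamma_i(1+T_i),&\text{if $n_i$ is even.}\end{cases}$$
\end{construction}

\begin{lemma}\label{parity}
The matrices $B_i$ are skew-symmetric and satisfy $P_{n_i}(2B_i)=0$. For $i\ne j$ one has $P_m(\ad B_i)(B_j)=0$, where $m=0$ if $a_{ij}=0$, $m=1$ if $a_{ij}$ is odd, and $m=2$ otherwise.
\end{lemma}

\begin{proof}
The signed permutation matrix $\Gamma_i$ has transpose $\Gamma_i^{-1}=-\Gamma_i$, and it commutes with the diagonal matrix $T_i$ because $a_{ii}=2$. So $B_i$ is skew-symmetric. If $a_{ij}=0$, then $a_{ji}=0$, and $B_i$, $B_j$ commute by (\ref{signs}). For the remaining claims we distinguish two cases.

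\emph{Let $n_i$ be odd.} Then $(2B_i)^2=-1$, so $2B_i$ is annihilated by $P_1$ and hence by $P_{n_i}$. By (\ref{sym}), $a_{ji}$ can be odd only if both $a_{ij}$ and $n_j$ are odd. Thus $i\sim j$ if and only if $a_{ij}$ is odd, and $\Gamma_i$ commutes with $T_j$ whenever $n_j$ is even. It follows that $B_iB_j=(-1)^{a_{ij}}B_jB_i$. For even $a_{ij}$ this says $[B_i,B_j]=0$, and for odd $a_{ij}$ it gives $[B_i,[B_i,B_j]]=4B_i^2B_j=-B_j$.

\emph{Let $n_i$ be even,} and let $S^\pm$ be the $\pm1$-eigenspaces of $T_i$. Then $B_i$ equals $\Gamma_i$ on $S^+$ and vanishes on $S^-$. So $B_i$ is diagonalizable, with eigenvalues $\pm I$ on $S^+$ and $0$ on $S^-$. In particular, $2B_i$ is annihilated by $P_2$ and hence by $P_{n_i}$. By (\ref{signs}), $B_j$ preserves $S^+$ and $S^-$ if $a_{ij}$ is even, and maps each into the other if $a_{ij}$ is odd. Now $\ad B_i$ acts as $\mu-\lambda$ on the maps from the $\lambda$-eigenspace of $B_i$ to its $\mu$-eigenspace. Hence $B_j$ is a sum of eigenvectors of $\ad B_i$ with eigenvalues in $\{0,\pm2I\}$ for even $a_{ij}$, and in $\{\pm I\}$ for odd $a_{ij}$. These are the roots of $P_2$ and $P_1$, respectively.
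\end{proof}

\subsection{The main theorem}

As in \cite{HKL}, a Lie algebra of skew-symmetric matrices over a formally real field is called \textbf{compact}.

\begin{theorem}\label{main}
Let $\g$ be a symmetrizable Kac--Moody algebra over $k$ and let $s:=2^n$. Then $X_i\mapsto B_i$ defines a generalized spin representation $\rho\colon\kk\to\mathfrak{so}_s(k)\subseteq\End(L^s)$, and $\rho(X_1),\ldots,\rho(X_n)$ are linearly independent. If $k$ is formally real, the following hold.
\begin{enumerate}
\item Regarded as a representation on $L^s=k^{2s}$, or already on $k^s$, $\rho$ has compact and reductive image.
\item If for each $i$ some $a_{ji}$ with $j\ne i$ is odd, then $\im\rho$ is semisimple.
\item One has $\kk\cong\ker\rho\oplus\im\rho$ as vector spaces. There is such an isomorphism of Lie algebras if and only if $\g$ is finite-dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
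The polynomial $P_m$ in Lemma~\ref{parity} divides $P_{-a_{ij}}$, so the $B_i$ satisfy (\ref{relations}). Proposition~\ref{extension} yields $\rho$, with image generated by the $B_i$. By Lemma~\ref{parity}, $\rho$ is a generalized spin representation by skew-symmetric matrices. The $B_i$ are linearly independent since $B_iv_0$ is a non-zero multiple of $v_{\alpha_i}$.

(a) On $L^s=S\oplus IS$ each $\rho(x)$ acts by two equal skew-symmetric blocks, so the image is compact. For skew-symmetric $y$, the number $-\tr(y^2)$ is the sum of the squares of the entries of $y$. The invariant form $\tr(yz)$ is therefore anisotropic on $\im\rho$. As $\im\rho$ is finite-dimensional, each of its ideals is complemented by the orthogonal ideal. Thus $\im\rho$ is reductive.

(b) If $a_{ji}$ is odd, then $B_i=-[B_j,[B_j,B_i]]$ by Lemma~\ref{parity}. So $\im\rho$ is perfect as well as reductive, and hence semisimple.

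(c) The first statement holds for any linear map. The second is proved in Section~\ref{ideals}.
\end{proof}

\begin{remark}
Symmetrizability is not essential. Lemma~\ref{parity} uses (\ref{sym}) only when $n_i$ is odd, so it holds for any generalized Cartan matrix if one takes all $n_i=2$. Fact (S) also remains true for the algebra $\g$ presented above, by \cite[Thm.~1.2]{Kac} and the computation in \cite[\S3.3]{Kac} showing that the elements $(\ad e_i)^{1-a_{ij}}(e_j)$ commute with every $f_l$ before the Serre relations are imposed. With this choice of the $n_i$, Theorem~\ref{main} up to and including (b) therefore holds for every generalized Cartan matrix.
\end{remark}

\section{Finite-dimensional ideals of $\kk$}\label{ideals}

It remains to decide when $\kk$ splits. We use three facts from \cite{Kac}. The operators $\ad f_i$ are locally nilpotent (Lemma~3.5). No non-zero element of $\np$ commutes with all $f_i$ (Lemma~1.5 and Theorem~9.11). If $A$ is indecomposable and not of finite type, and $\beta\in Q$ satisfies $\beta_i\ge0$ and $\beta(h_i)\ge0$ for all $i$, then $\beta(h_i)=0$ for all $i$ (Theorem~4.3).

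\begin{proposition}\label{noideal}
If the symmetrizable matrix $A$ is indecomposable and not of finite type, then $\kk$ has no non-zero finite-dimensional ideal.
\end{proposition}

\begin{proof}
Suppose $\mathfrak i$ is such an ideal, and let $d\geq1$ be minimal with $\mathfrak i\subseteq\kk_{(d)}$. Choose $x\in\mathfrak i$ whose component $x_d\in\g(d)$ is non-zero. The component of $[X_i,x]\in\mathfrak i$ in $\g(d+1)$ is $[e_i,x_d]$, which must vanish. So a non-zero homogeneous component $y\in\g_\beta\subseteq\np$ of $x_d$ commutes with every $e_i$. For each $i$ it is thus the highest weight vector, of weight $\beta(h_i)$, of a finite-dimensional irreducible module for $\langle e_i,h_i,f_i\rangle$. Hence $\beta(h_i)\ge0$ for all $i$, which forces $\beta(h_i)=0$ for all $i$. These modules are then trivial, so $y$ commutes with every $f_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
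Recall that $\g$ is finite-dimensional if and only if all components of $A$ are of finite type \cite[Prop.~4.9]{Kac}. In that case $\g$ is split semisimple, and its Killing form is negative definite on the $\QQ$-form of $\kk$. The form is then anisotropic on $\kk$ over the formally real field $k$, so the orthogonal complement of $\ker\rho$ is a complementary ideal, isomorphic to $\im\rho$.

Conversely, suppose that $\kk\cong\ker\rho\oplus\im\rho$ as Lie algebras. The algebra $\kk$ is the direct sum of the maximal compact subalgebras belonging to the components of $A$. Let $\kk'$ be the sum of those of finite type. By Proposition~\ref{noideal}, $\kk'$ contains every finite-dimensional ideal of $\kk$. Since $(\kk'\cap\ker\rho)\oplus\im\rho$ is a finite-dimensional ideal of $\ker\rho\oplus\im\rho$, we get
$$\dim\im\rho\le\dim\kk'-\dim(\kk'\cap\ker\rho)=\dim\rho(\kk').$$
Thus $\im\rho=\rho(\kk')$. If some index $i$ belonged to a component not of finite type, then $\rho(\kk')$ would preserve the span of the $v_\beta$ with $\beta_i=0$, whereas $B_i$ does not. So all components are of finite type.
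\end{proof}

\begin{remark}
For $A$ as in Proposition~\ref{noideal}, no non-zero finite-dimensional representation $\rho$ satisfies $\kk\cong\ker\rho\oplus\im\rho$ as Lie algebras. This applies to all generalized spin representations of type $E_{10}$ over $\RR$. The argument in \cite{HKL} takes $(\ker\rho)^\perp$ as the complement. That space is an ideal which embeds in $\im\rho$, so here it is zero; in infinite dimensions an anisotropic form need not provide complements. For further discussion of the quotients $\im\rho$ see \cite[Section~4.3]{KNV}.
\end{remark}

\end{document}
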